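\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\W}{\mathbf W}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathbf T}
\newcommand{\V}{\mathbf V}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gpd}{\mathrm{gpd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\const}{const}
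\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The fundamental theorem without limits or lifting]{The fundamental theorem of model $\infty$-categories without limits or lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that cylinders and paths compute the hom-spaces of a localization $\M[\W^{-1}]$ as soon as the weak equivalences satisfy two-out-of-three and factor into two classes obeying Ore's condition on finite diagrams. No limits, colimits, lifting axiom or functorial factorization are needed. If Ore's condition holds only for diagrams of dimension at most $n$, the comparison maps are $n$-connected, and this bound is optimal for every $n\geq1$. The case $n=\infty$ contains Mazel-Gee's fundamental theorem of model $\infty$-categories. The case $n=1$ covers every model structure on an additive category.
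\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Hom-spaces from Ore conditions}

The localization $\M[\W^{-1}]$ of a relative $\infty$-category is defined by a universal property, which says little about its hom-spaces. Extending work of Dwyer and Kan \cite{DK2}, Mazel-Gee \cite[Theorem 1.9]{MG} computed them when $\M$ is a model $\infty$-category: for $x$ cofibrant and $y$ fibrant, $\hom_{\M[\W^{-1}]}(x,y)$ is the space of left, or of right, homotopy classes of maps from $x$ to $y$.

Finite limits and colimits enter both the statement and the proof of that theorem. This excludes, for example, most model structures on triangulated categories. Here we replace the limit, retract and lifting axioms by a single condition, which comes in degrees. A wide subcategory $\T\subset\M$ is \bit{$n$-Ore} if every solid diagram
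\[
\begin{tikzcd}
X' \arrow[r,dashed] \arrow[d,dashed,"\T"'] & Y' \arrow[d,"\T"]\\
X \arrow[r] & Y
\end{tikzcd}
\]
in $\Fun(K,\M)$, for $K$ a finite poset of dimension at most $n$, can be completed as shown. The marked arrows are to lie objectwise in $\T$. The square need not be universal, unique or functorial.

\begin{thm*}[\ref{main}]
Let $0\leq n\leq\infty$, and let $\W\subset\M$ satisfy two-out-of-three. Suppose that $\A,\T\subset\W$ are wide subcategories, that each map in $\W$ is a map in $\A$ followed by a map in $\T$, and that $\T\subset\M$ and $\A^\op\subset\M^\op$ are $n$-Ore. Then for all $x,y\in\M$, the map
\[
\colim_{(x'\to x)\in\T,\ (y\to y')\in\A}\hom_\M(x',y')\longrightarrow\hom_{\M[\W^{-1}]}(x,y)
\]
is $n$-connected. If $y$ is fibrant one may fix $y'=y$, and if $x$ is cofibrant one may instead fix $x'=x$. The two indexing diagrams may be replaced by any $n$-cylinder diagram for $x$ and any $n$-path diagram for $y$ (Definition \ref{def:cyl}).
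\end{thm*}

For a model structure, $\A$ and $\T$ are the acyclic cofibrations and the acyclic fibrations. By Proposition \ref{sources}, the Ore conditions hold
\begin{itemize}
\item with $n=\infty$ for a model $\infty$-category, and already for a model structure in the presence of finite limits alone or of finite colimits alone;
\item with $n=\infty$ whenever $\A$ is stable under pushout and $\T$ is stable under pullback, with no model structure at all;
\item with a given $n\geq1$ for a model structure in the presence of weak pushouts and weak pullbacks of order $n-1$;
\item with $n=1$ for a model structure in the presence of finite products and finite coproducts.
\end{itemize}
Our second result shows that the loss of information for finite $n$ really occurs.

\begin{thm*}[\ref{sharp}]
For each $1\leq n<\infty$ there is a model structure on an additive $n$-category which satisfies the hypotheses above, together with bifibrant objects for which none of the three comparison maps is injective on $\pi_n$. In particular, there is a model structure on a triangulated category whose bifibrant objects do not present its $\infty$-categorical localization.
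\end{thm*}

\begin{rem}
Several computations of hom-spaces have appeared since \cite{MG} was first circulated. Nuiten \cite{Nui} proved a span formula for classes stable under pullback, and Cisinski \cite[Chapter 7]{Cis} treated $\infty$-categories with weak equivalences and fibrations. Both settings require pullbacks. Cisinski's calculus of fractions \cite[Theorem 7.2.8]{Cis} and its extension by Arakawa, Carranza and Kapulkin \cite[Theorem 2.2]{ACK} need no limits, but assume that the proposed formula already inverts the weak equivalences. Arakawa and Cnossen \cite{AC} proved the hammock formula for all relative $\infty$-categories. They shorten it under an $\infty$-categorical form of the homotopy calculus of fractions of \cite{DK1}, which they verify in several cases, including $\infty$-categories of fibrant objects.

Our hypotheses ask only that certain finite diagrams exist, and the homotopical invariance of the formula is what we prove. To our knowledge, the sufficiency of these hypotheses, the connectivity estimate and its sharpness are new.
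\end{rem}

\begin{rem}
Splitting the weak equivalences into two classes with Ore squares is an idea of Dwyer and Kan \cite[\S8]{DK1}, developed by Barwick and Kan \cite{BK}. They work with ordinary categories and functorial factorizations. Thomas \cite{Tho} dispensed with functoriality by using weak pushouts and pullbacks, and Egger \cite{Egg} showed that Quillen's construction of the homotopy category needs only finite products and coproducts. These last two results concern hom-sets. Both settings are instances of our case $n=1$, and Theorem \ref{sharp} shows that Egger's theorem does not extend to hom-spaces.
\end{rem}

\subsection{Conventions}\label{conventions}

We follow \cite{HTT}, enlarging the universe so that our $\infty$-categories are small. All localizations are $\infty$-categorical. We write $\cS$ for spaces and $\cC^\gpd$ for groupoid completion, and we regard $\cC$ as a full subcategory of $\PSh(\cC)=\Fun(\cC^\op,\cS)$. A wide subcategory contains all equivalences. The dimension of a finite poset is that of its nerve, with $\dim\emptyset=-1$. Unless stated otherwise $0\leq n\leq\infty$, and $\infty\pm1=\infty$.

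A \bit{model structure} consists of wide subcategories $\W,\bC,\bF$ satisfying the two-out-of-three, retract, lifting and factorization axioms. A \bit{model $\infty$-category} is a finitely bicomplete $\infty$-category with a model structure.

A space is $m$-connected if it is nonempty and its homotopy vanishes in degrees $\leq m$. A map is \bit{$n$-connected} if its fibers are $(n-1)$-connected, that is, if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$ at all basepoints. We use three standard facts.

\begin{itemize}
\item[(C1)] The $n$-connected maps are the left class of a factorization system on $\cS$, whose right class consists of the maps with $(n-1)$-truncated fibers \cite[\S5.2.8]{HTT}. So they are closed under composition, retracts and colimits in $\Fun([1],\cS)$, and if $f$ and $gf$ are $n$-connected then so is $g$.

\item[(C2)] Call $p\colon I\to J$ \bit{$n$-initial} if $(I\times_JJ_{/j})^\gpd$ is $(n-1)$-connected for all $j$. This holds if and only if $\colim_{I^\op}Gp\to\colim_{J^\op}G$ is $n$-connected for all $G\in\PSh(J)$: the definition is the case of representable $G$, and both sides preserve colimits. In particular, $n$-initial functors compose and induce $n$-connected maps on groupoid completions. The dual notion is \bit{$n$-final}.

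\item[(C3)] Suppose that for every finite poset $S$ of dimension $\leq m$ and every $X\colon S\to\cC$, there are a functor $X'\colon S^\triangleright\to\cC$ and a map $X'|_S\to X$. Then $\cC^\gpd$ is $m$-connected. Indeed, $S=\emptyset$ shows that it is nonempty. By Kan's $\mathrm{Ex}^\infty$ \cite{Kan}, any map from a $k$-sphere to $\cC^\gpd$ is represented by a diagram on an iterated barycentric subdivision of $\partial\Delta^{k+1}$. This is a poset of dimension $k$, so the map is nullhomotopic if $k\leq m$.
\end{itemize}
Testing connectivity on finite posets as in (C3) is familiar from the proof of Waldhausen's approximation theorem \cite{Wal}.

\subsection{Outline}

\begin{itemize}
\item In \S\ref{sec:main}, we state the main theorem and reduce it to four propositions.
\item In \S\ref{sec:local}, we compare a functor that nearly inverts a class of maps with its localization.
\item In \S\ref{sec:span}, we estimate the hom-spaces of $\M[\T^{-1}]$.
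\item In \S\ref{sec:cross}, we pass from inverting $\T$ to inverting $\W$.
\item In \S\ref{sec:fib}, we show that a fibrant target needs no resolution.
\item In \S\ref{sec:sources}, we verify the Ore conditions in the cases listed above.
\item In \S\ref{sec:sharp}, we prove that the bound is sharp.
\end{itemize}

\section{The fundamental theorem for Ore structures}\label{sec:main}

\begin{defn}
Let $\T\subset\M$ be a wide subcategory. A \bit{cover} in $\Fun(K,\M)$ is a map which lies objectwise in $\T$. We say that $\T$ is \bit{$n$-Ore} if, for every finite poset $K$ with $\dim K\leq n$, every map $X\to Y$ and every cover $Y'\to Y$ in $\Fun(K,\M)$, there is a cover $X'\to X$ such that $X'\to Y$ factors through $Y'$. We allow $n=-1$ here, in which case the condition is vacuous.
\end{defn}

\begin{rem}\label{inherit}
Suppose that $\T$ is $n$-Ore. The following are immediate from the definition.
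\begin{enumerate}
\item If $J$ is a finite poset of dimension $0\leq d\leq n+1$, the covers in $\Fun(J,\M)$ are $(n-d)$-Ore.
\item The preimage of $\T$ in any slice $\M_{/x}$ is $n$-Ore.
\item Let $\cC\subset\M$ be a full subcategory which contains the source of a map in $\T$ whenever it contains the target. Then $\T\cap\cC$ is $n$-Ore in $\cC$.
\end{enumerate}
\end{rem}

\begin{defn}
An \bit{$n$-Ore structure} on a relative $\infty$-category $(\M,\W)$ is a pair of wide subcategories $\A,\T\subset\W$ such that
\begin{itemize}
\item $\W$ has the two-out-of-three property,
\item every map in $\W$ is a composite $t\circ a$ with $a\in\A$ and $t\in\T$, and
\item $\T\subset\M$ and $\A^\op\subset\M^\op$ are $n$-Ore.
\end{itemize}
An object $y$ is \bit{fibrant} if every map $y\to y'$ in $\A$ has a retraction. An object $x$ is \bit{cofibrant} if every map $x'\to x$ in $\T$ has a section.
\end{defn}

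The definition is self-dual. For a model structure we always take $\A=\W\cap\bC$ and $\T=\W\cap\bF$. The first two conditions then hold automatically, and objects that are co/fibrant in the usual sense are so in ours by the lifting axiom.

Without colimits we cannot form latching objects, so we define cylinders by their effect on hom-spaces. For $n=\infty$ this is a variant of the resolutions of \cite[Definition 2.1]{ACK}.

\begin{defn}\label{def:cyl}
An \bit{$n$-cylinder diagram} for $x$ is a functor $X\colon I\to\W\subset\M$, together with an equivalence $X_{i_0}\simeq x$ for some $i_0\in I$, such that $I^\gpd$ is contractible and the functor
\[ \colim_{i\in I^\op}\hom_\M(X_i,-)\colon\M\to\cS \]
carries $\T$ to $n$-connected maps. Dually, an \bit{$n$-path diagram} for $y$ is a functor $Y\colon J\to\W$ with $Y_{j_0}\simeq y$, such that $J^\gpd$ is contractible and $\colim_j\hom_\M(-,Y_j)$ carries $\A$ to $n$-connected maps.

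Given these, the spaces of \bit{left}, \bit{right} and \bit{two-sided homotopy classes} are
\begin{gather*}
\hom^\ell_\M(x,y)=\colim_i\hom_\M(X_i,y),\qquad
\hom^r_\M(x,y)=\colim_j\hom_\M(x,Y_j),\\
\hom^{\ell r}_\M(x,y)=\colim_{i,j}\hom_\M(X_i,Y_j).
\end{gather*}
\end{defn}

If we replace $\hom_\M$ by $\hom_{\M[\W^{-1}]}$, each of these becomes the colimit of a diagram of equivalences over a weakly contractible $\infty$-category. So each of the three spaces has a canonical \bit{comparison map} to $\hom_{\M[\W^{-1}]}(x,y)$.

Write $\T(x)\subset\M_{/x}$ and $\A(y)\subset\M_{y/}$ for the \emph{full} subcategories on the maps in $\T$ and in $\A$ respectively.

\begin{thm}\label{main}
Let $(\M,\W)$ carry an $n$-Ore structure, and let $x,y\in\M$.
\begin{enumerate}
\item The forgetful functors $\T(x)\to\M$ and $\A(y)\to\M$ are an $n$-cylinder diagram for $x$ and an $n$-path diagram for $y$. We call them canonical.
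\item For any $n$-cylinder diagram for $x$ and any $n$-path diagram for $y$, the map
\[ \hom^{\ell r}_\M(x,y)\to\hom_{\M[\W^{-1}]}(x,y) \]
is $n$-connected.
\item If $y$ is fibrant, the same holds for $\hom^\ell_\M(x,y)$. If $x$ is cofibrant, the same holds for $\hom^r_\M(x,y)$.
\end{enumerate}
In particular, for $n=\infty$ these comparison maps are equivalences.
\end{thm}

\begin{proof}
The $\infty$-category $\T(x)$ has a terminal object, and its morphisms lie in $\W$ by two-out-of-three. So (1) follows from Proposition \ref{span}(1) and its dual.

For (2), put $F=\colim_i\hom_\M(X_i,-)$ and $G=\colim_j\hom_\M(-,Y_j)$. The comparison map is the composite
\[
\colim_{i,j}\hom_\M(X_i,Y_j)\to\colim_{i,j}\hom_{\M[\T^{-1}]}(X_i,Y_j)\to\colim_{i,j}\hom_{\M[\W^{-1}]}(X_i,Y_j).
\]
In the notation of \S\ref{sec:local}, the first map is the colimit over $j$ of the maps $F(Y_j)\to L_\T F(Y_j)$, which are $n$-connected by Proposition \ref{approx}. The second is the colimit over $i$ of the maps $L_\T G(X_i)\to L_\W G(X_i)$, which are $n$-connected by Proposition \ref{cross}. Now apply (C1).

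For (3) with $y$ fibrant, use the same factorization with $y$ in place of $Y$, and apply Proposition \ref{fibrant} to the second map. The other assertion is dual.
\end{proof}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.9]{MG}. A model $\infty$-category carries an $\infty$-Ore structure by Proposition \ref{sources}. If $\mathrm{cyl}^\bullet(x)$ is a cylinder object for a cofibrant $x$ in the sense of \cite{MG}, then $|\hom_\M(\mathrm{cyl}^\bullet(x),-)|$ inverts acyclic fibrations by \cite[Proposition 2.1(1)]{MG}, which is a direct lifting argument. So $\mathrm{cyl}^\bullet(x)$ is an $\infty$-cylinder diagram. Dually, a path object for a fibrant $y$ is an $\infty$-path diagram. All three comparison maps are therefore equivalences, and hence so are the maps $\hom^\ell_\M(x,y)\to\hom^{\ell r}_\M(x,y)\leftarrow\hom^r_\M(x,y)$.
\end{rem}

\section{Approximately local functors}\label{sec:local}

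Let $\V\subset\M$ be a wide subcategory, with localization $\gamma\colon\M\to\M[\V^{-1}]$. Restriction along $\gamma$ identifies $\Fun(\M[\V^{-1}],\cS)$ with the functors $\M\to\cS$ that invert $\V$. The reflection onto these is $L_\V=\gamma^*\gamma_!$. As an endofunctor of $\Fun(\M,\cS)$ it preserves colimits, and
\[ L_\V\hom_\M(x,-)\simeq\hom_{\M[\V^{-1}]}(x,-). \]
We use the same notation for presheaves. This approach to hom-spaces is that of \cite[\S2]{Nui} and \cite{ACK}. We need a quantitative version of it.

\begin{prop}\label{approx}
If a functor $F\colon\M\to\cS$ (or a presheaf $F$) carries $\V$ to $n$-connected maps, then $F\to L_\V F$ is objectwise $n$-connected.
\end{prop}

\begin{proof}
Apply (C1) objectwise to factor the unit as $F\to F'\to L_\V F$, with the first map $n$-connected and the second having $(n-1)$-truncated fibers. Let $a\to b$ lie in $\V$. Both $F(a)\to F'(a)$ and $F(a)\to F(b)\to F'(b)$ are $n$-connected, so $F'(a)\to F'(b)$ is $n$-connected. Its source and target map to $L_\V F(a)\simeq L_\V F(b)$ with $(n-1)$-truncated fibers, so it also has $(n-1)$-truncated fibers. Hence it is an equivalence.

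Thus $F'$ inverts $\V$, and $F\to F'$ extends to a map $L_\V F\to F'$. By the universal property this is a section of $F'\to L_\V F$ under $F$. So the unit is a retract of $F\to F'$.
\end{proof}

\section{The map $\hom^\ell_\M(x,y)\to\hom_{\M[\T^{-1}]}(x,y)$}\label{sec:span}

In this section $\T\subset\M$ is any wide subcategory; $\W$ and $\A$ play no role. For a presheaf $G$ put
\[ G^+(x)=\colim_{x'\in\T(x)^\op}G(x'). \]
If $G$ inverts $\T$, then $G(x)\to G^+(x)$ is an equivalence, as $\T(x)$ is weakly contractible. So for any $G$ we obtain a map $G^+(x)\to(L_\T G)^+(x)\simeq L_\T G(x)$. For $G$ representable and $\T$ stable under pullback, part (2) below is Nuiten's span formula \cite{Nui}.

\begin{prop}\label{span}
Suppose that $\T$ is $n$-Ore, and let $x\in\M$.
\begin{enumerate}
\item The functor $F_x=\colim_{x'\in\T(x)^\op}\hom_\M(x',-)$ carries $\T$ to $n$-connected maps.
\item For every presheaf $G$, the map $G^+(x)\to L_\T G(x)$ is $n$-connected. In particular, so is $F_x(y)\to\hom_{\M[\T^{-1}]}(x,y)$ for every $y$.
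\end{enumerate}
\end{prop}

\begin{proof}
The space $F_x(v)$ is the groupoid completion of $\Span(x,v)=\T(x)\times_\M\M_{/v}$. Let $v'\to v$ lie in $\T$, and consider the functor $\Span(x,v')\to\Span(x,v)$. Given a span $x\leftarrow u\to v$, form $\Pi=u\times_vv'$ in $\PSh(\M)$. The comma $\infty$-category over this span is the full subcategory of
\[ \M_{/u}\times_{\M_{/v}}\M_{/v'}\simeq\M_{/\Pi} \]
on those $e\to\Pi$ for which $e\to u\to x$ lies in $\T$. Its groupoid completion is $(n-1)$-connected by Lemma \ref{squares}. So the functor is $n$-initial, and (1) follows from (C2).

By (1) and Proposition \ref{approx}, the map
\[ \colim_{x'}\hom_\M(x',y)\to\colim_{x'}\hom_{\M[\T^{-1}]}(x',y) \]
is $n$-connected. This is (2) for $G=\hom_\M(-,y)$. The general case follows from (C1), because $G^+(x)$ and $L_\T G(x)$ both preserve colimits in $G$.
\end{proof}

The missing ingredient is that the existence of Ore squares for diagrams makes Ore squares for objects highly unique.

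\begin{lem}\label{squares}
Suppose that $\T$ is $n$-Ore. Let $u\to v$ be any map, let $t\colon v'\to v$ lie in $\T$, and put $\Pi=u\times_vv'\in\PSh(\M)$. Let $\E\subset\M_{/\Pi}$ be a full subcategory which is closed under precomposition with maps in $\T$ and contains every $e\to\Pi$ for which $e\to u$ lies in $\T$. Then $\E^\gpd$ is $(n-1)$-connected.
\end{lem}

\begin{proof}
We check (C3). Let $S$ be a finite poset with $\dim S\leq n-1$. A diagram $S\to\E$ consists of a diagram $C\colon S\to\M$ and a commutative square
\[
\begin{tikzcd}
C \arrow[r] \arrow[d] & \const(v') \arrow[d,"t"]\\
\const(u) \arrow[r] & \const(v).
\end{tikzcd}
\]
Regard the two columns as cocones $X,Y\colon S^\triangleright\to\M$, so that the square is a map $X\to Y$. Let $Y'\colon S^\triangleright\to\M$ be constant at $v'$. There is a cover $Y'\to Y$ which is the identity on $S$ and is $t$ at the cone point. The pullback $X\times_YY'$ in $\Fun(S^\triangleright,\PSh(\M))$ is computed objectwise, so it is the cocone $C\to\const(\Pi)$ defining the given diagram.

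Since $\dim S^\triangleright\leq n$, some cover $X'\to X$ factors through $X\times_YY'$. This makes $X'$ a functor $S^\triangleright\to\M_{/\Pi}$, equipped with a map from $X'|_S$ to the given diagram. Its values on $S$ lie in $\E$ by the first hypothesis on $\E$, and its value at the cone point lies in $\E$ by the second.
\end{proof}

The Ore condition is also necessary if the span formula is to persist in slices of diagram $\infty$-categories.

\begin{cor}
A wide subcategory $\T\subset\M$ is $n$-Ore if and only if the following holds. For every finite poset $K$ of dimension $0\leq d\leq n$ and every $Y\colon K\to\M$, the maps from spaces of spans in $\Fun(K,\M)_{/Y}$ to the hom-spaces of its localization at the covers are $(n-d)$-connected.
\end{cor}

\begin{proof}
If $\T$ is $n$-Ore, combine Remark \ref{inherit} with Proposition \ref{span}. Conversely, take a map $X\to Y$ and a cover $Y'\to Y$. In the localization of the slice there is a map $X\to Y\simeq Y'$. By surjectivity on $\pi_0$, there is a span $X\leftarrow X'\to Y'$ over $Y$ whose left leg is a cover.
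\end{proof}

\section{The map $L_\T G\to L_\W G$}\label{sec:cross}

Inverting $\T$ could a priori destroy any good behavior of a presheaf with respect to $\A$. The central step of the proof is that it does not.

\begin{prop}\label{cross}
Let $(\M,\W)$ carry an $n$-Ore structure, and let $G$ be a presheaf which carries $\A$ to $n$-connected maps. Then $L_\T G$ carries $\W$ to $n$-connected maps, and $L_\T G\to L_\W G$ is objectwise $n$-connected.
\end{prop}

\begin{proof}
Since $L_\W L_\T\simeq L_\W$, the second claim follows from the first and Proposition \ref{approx}. For the first, fix $w\colon a\to b$ in $\W$. Let $\Z\subset\Fun([1],\M)_{/w}$ be the full subcategory on the covers of $w$, that is, on the squares
\[
\begin{tikzcd}
a' \arrow[r] \arrow[d,"\T"'] & b' \arrow[d,"\T"]\\
a \arrow[r,"w"] & b.
\end{tikzcd}
\]
Let $\cP\subset\Z$ be the full subcategory where $a'\to b'$ lies in $\A$. We show that the following three functors are $n$-initial.

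\begin{itemize}
\item \emph{The inclusion $\cP\to\Z$.} By Remark \ref{inherit}, the morphisms of $\Z$ which are covers form an $(n-1)$-Ore subcategory. For any object of $\Z$, the map $a'\to b'$ lies in $\W$ by two-out-of-three. Factor it as a map $a'\to b''$ in $\A$ followed by a map $b''\to b'$ in $\T$. Then $(a'\to b'')$ is an object of $\cP$ which covers $(a'\to b')$. So Lemma \ref{refine} applies with $m=n-1$.

\item \emph{The source functor $\Z\to\T(a)$.} It has a right adjoint, which sends $a'$ to the square with $b'=b$. So its comma $\infty$-categories have terminal objects.

\item \emph{The target functor $\Z\to\T(b)$.} It is a cocartesian fibration, with transport given by postcomposition. Hence the inclusion of the fiber over $b'$ into the comma $\infty$-category over $b'$ has a left adjoint. That fiber is the full subcategory of $\M_{/a\times_bb'}$ on those $a'$ for which $a'\to a$ lies in $\T$. Its groupoid completion is $(n-1)$-connected by Lemma \ref{squares}.
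\end{itemize}

By (C2) and Proposition \ref{span}(2), it follows that both composites
\[
\colim_{\cP^\op}G(b')\to G^+(b)\to L_\T G(b),\qquad
\colim_{\cP^\op}G(a')\to G^+(a)\to L_\T G(a)
\]
are $n$-connected. They are the vertical maps of a commutative square
\[
\begin{tikzcd}
\colim_{\cP^\op}G(b') \arrow[r] \arrow[d] & \colim_{\cP^\op}G(a') \arrow[d]\\
L_\T G(b) \arrow[r,"w^*"] & L_\T G(a).
\end{tikzcd}
\]
Indeed, naturally in the object of $\cP$, the arrow $G(b')\to G(a')$ maps to the arrow $L_\T G(b')\to L_\T G(a')$, and the defining square identifies the latter with $w^*$.

The top map is a colimit of values of $G$ on maps in $\A$, so it is $n$-connected. By the cancellation property in (C1), $w^*$ is $n$-connected.
\end{proof}

It remains to prove the \bit{refinement lemma}, which serves in place of functorial factorizations and Reedy model structures.

\begin{lem}\label{refine}
Let $\T\subset\cC$ be $m$-Ore, where $-1\leq m\leq\infty$. Let $\cP\subset\cC$ be a full subcategory such that every object of $\cC$ receives a map in $\T$ from an object of $\cP$.
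\begin{enumerate}
\item If $K$ is a finite poset with $\dim K\leq m+1$, every $X\colon K\to\cC$ has a cover $X'\to X$ with $X'$ taking values in $\cP$.
\item The inclusion $\cP\to\cC$ is $(m+1)$-initial.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $k\in K$, and choose $e\to X(k)$ in $\T$ with $e\in\cP$. As $\dim K_{<k}\leq m$, we may apply the Ore condition to
\[ X|_{K_{<k}}\longrightarrow\const(X(k))\longleftarrow\const(e). \]
The resulting square is a map of cocones. In other words, it is a cover $X_0\to j^*X$ with $X_0(k)=e$, where $j\colon K_{\leq k}\to K$ is the inclusion. Using right Kan extension along $j$, form
\[ X_1=X\times_{j_*j^*X}j_*X_0 \]
in $\Fun(K,\PSh(\cC))$. These Kan extensions take terminal values outside $K_{\leq k}$. So $X_1$ agrees with $X_0$ on $K_{\leq k}$ and with $X$ elsewhere. Thus $X_1\to X$ is a cover in $\Fun(K,\cC)$ which moves the value at $k$ into $\cP$ and changes nothing outside $K_{\leq k}$. Repeat this for each element of $K$, treating larger elements before smaller ones. No step disturbs a value treated earlier, which proves (1).

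For (2), a diagram $S\to\cP\times_\cC\cC_{/c}$ with $\dim S\leq m$ is a cocone $X\colon S^\triangleright\to\cC$ with vertex $c$. Choose $X'\to X$ as in (1). The composite $X'\to X\to\const(c)$ makes $X'$ a functor $S^\triangleright\to\cP\times_\cC\cC_{/c}$ whose restriction to $S$ maps to the given diagram. Now apply (C3).
\end{proof}

\section{The map $\hom_{\M[\T^{-1}]}(x,y)\to\hom_{\M[\W^{-1}]}(x,y)$}\label{sec:fib}

The last input to Theorem \ref{main} concerns fibrant targets. Its proof starts by factoring a retraction, in the spirit of Brown's factorization lemma \cite{Bro}.

\begin{prop}\label{fibrant}
Let $(\M,\W)$ carry an $n$-Ore structure, and let $y$ be fibrant. Then $\hom_{\M[\T^{-1}]}(x,y)\to\hom_{\M[\W^{-1}]}(x,y)$ is $n$-connected for every $x$.
\end{prop}

\begin{proof}
Let $\cP\subset\A(y)$ be the full subcategory on those $y\to y'$ which become invertible in $\M[\T^{-1}]$. It contains $\id_y$. Any $y\to y'$ in $\A$ has a retraction, which lies in $\W$ by two-out-of-three. Factor the retraction as a map $y'\to y''$ in $\A$ followed by a map $y''\to y$ in $\T$. Then $y\to y''$ lies in $\A$ and is a section of a map in $\T$, so it is an object of $\cP$.

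By the duals of Remark \ref{inherit} and Lemma \ref{refine}, the inclusion $\cP\to\A(y)$ is $(n+1)$-final. Since $\A(y)$ has an initial object, $\cP^\gpd$ is $n$-connected.

Put $G=\colim_{y'\in\A(y)}\hom_\M(-,y')$. The map in question is the composite
\[
\hom_{\M[\T^{-1}]}(x,y)\to\colim_{y'\in\cP}\hom_{\M[\T^{-1}]}(x,y')\to L_\T G(x)\to L_\W G(x).
\]
By the definition of $\cP$, the second space is $\cP^\gpd\times\hom_{\M[\T^{-1}]}(x,y)$, so the first map is $n$-connected. The second map is $(n+1)$-connected by finality. The third is $n$-connected by Proposition \ref{cross}, which applies to $G$ by the dual of Proposition \ref{span}(1).
\end{proof}

\section{Sources of Ore structures}\label{sec:sources}

We use Raptis's higher weak limits \cite{Rap}. Given a cospan $u\to v\leftarrow v'$ in $\M$, with pullback $\Pi\in\PSh(\M)$, a \bit{weak pullback of order $m$} is an object of $\M_{/\Pi}$ into which all hom-spaces are $(m-1)$-connected. Order $0$ gives the classical weak pullbacks, and order $\infty$ gives pullbacks.

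For finite $n\geq1$, the homotopy $n$-category $h_n\M$ is obtained by $(n-1)$-truncating the hom-spaces of $\M$ \cite[\S2.3.4]{HTT}. It has the same homotopy category as $\M$, and hence the same wide subcategories.

\begin{prop}\label{sources}
Let $1\leq n\leq\infty$.
\begin{enumerate}
\item Let $\T\subset\M$ be wide. Suppose that every cospan $u\to v\leftarrow v'$ with $v'\to v$ in $\T$ has a weak pullback $e$ of order $n-1$ with $e\to u$ in $\T$. Then $\T$ is $n$-Ore.
\item A model structure on $\M$ gives
\begin{enumerate}
\item an $\infty$-Ore structure if $\M$ has finite limits, or if it has finite colimits;
\item an $n$-Ore structure if $\M$ has weak pullbacks and weak pushouts of order $n-1$;
\item a $1$-Ore structure if $\M$ has finite products and finite coproducts.
\end{enumerate}
\item For finite $n$, an $n$-Ore structure on $\M$ induces one on $h_n\M$. Likewise, a model structure on $\M$ induces one on $h_n\M$.
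\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $S\to\M_{/\Pi}$ be a diagram with $\dim S\leq n-1$. We build a cocone with vertex $e$ by induction over the simplices of $S$. At a vertex we need only that a hom-space into $e$ is nonempty. The obstruction at a $k$-simplex, $1\leq k\leq n-1$, is a map from a $(k-1)$-sphere to such a hom-space, and this is nullhomotopic. Now apply Lemma \ref{cocone}.

For (2), we first show that in Lemma \ref{cocone} any cocone will do. Given its vertex $e\to\Pi$, factor $e\to u$ as a cofibration $e\to e'$ followed by an acyclic fibration $e'\to u$. The map $\Pi\to u$ is a base change of $v'\to v$, so it has the right lifting property against $e\to e'$. Hence $e\to\Pi$ extends to $e'$ over $u$, and we may use $e'$ as the vertex.

So $\T$ is $n$-Ore provided that diagrams in $\M_{/\Pi}$ of dimension $\leq n-1$ have cocones. If $\M$ has finite limits, $\M_{/\Pi}$ has a terminal object. If $\M$ has finite colimits, so does $\M_{/\Pi}$, since it is the slice of $\M$ over a cospan \cite[Proposition 1.2.13.8]{HTT}. In case (b) we argue as in (1). In case (c) the diagrams are discrete, and we take their coproducts. Each of the three hypotheses is self-dual, so the same conclusions hold for $\A^\op$.

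For (3), the functor $\M\to h_n\M$ is essentially surjective and is $n$-connected on hom-spaces. So any diagram in $h_n\M$ indexed by a simplicial set of dimension $\leq n+1$ lifts to $\M$ up to equivalence: the obstruction at a $k$-simplex, $k\geq2$, is a map from a $(k-2)$-sphere to a fiber of a map of hom-spaces. A cospan of $K$-diagrams has dimension $\dim K+1$. If $\dim K\leq n$ we can therefore lift it, complete it in $\M$, and project the result back. The same goes for spans. The other axioms of an Ore structure depend only on the homotopy category.

For a model structure, it remains to treat the lifting and retract axioms. Commutative squares lift to $\M$, which gives the former. The two squares of a retract diagram lift separately, and the composite of the lifts is an objectwise equivalence. This gives the latter.
\end{proof}

The proof used the following pointwise criterion.

\begin{lem}\label{cocone}
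Let $\T\subset\M$ be wide. Suppose that for every cospan $u\to v\leftarrow v'$ with $v'\to v$ in $\T$, with pullback $\Pi\in\PSh(\M)$, every diagram in $\M_{/\Pi}$ indexed by a finite poset of dimension $\leq n-1$ has a cocone whose vertex $e$ maps to $u$ by a map in $\T$. Then $\T$ is $n$-Ore.
\end{lem}

\begin{proof}
Take a map $X\to Y$ and a cover $Y'\to Y$ of $K$-diagrams, where $\dim K\leq n$. Put $Q=X\times_YY'$ in $\Fun(K,\PSh(\M))$. We construct $X'\to Q$ one element at a time, so that $X'$ takes values in $\M$ and covers $X$.

Suppose that $X'_0\to Q|_{K_0}$ has been constructed on a downward closed subset $K_0$. Let $k$ be minimal in the complement, and put $K_1=K_0\cup\{k\}$. The left Kan extension $\widetilde X$ of $X'_0$ to $K_1$ maps to $Q|_{K_1}$, and its value at $k$ is the presheaf $\Lambda=\colim_{K_{<k}}X'_0$. Since $\dim K_{<k}\leq n-1$, the hypothesis factors $\Lambda\to Q(k)$ through some $e\in\M$ with $e\to X(k)$ in $\T$.

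Let $k_!$ denote left Kan extension from $\{k\}$ to $K_1$. As $k$ is maximal in $K_1$, it takes initial values away from $k$. So the pushout $\widetilde X\sqcup_{k_!\Lambda}k_!e$ agrees with $X'_0$ on $K_0$, has value $e$ at $k$, and maps to $Q|_{K_1}$ as required.
\end{proof}

We can also estimate how well the full subcategory $\M^{cf}$ of bifibrant objects presents the localization.

\begin{cor}\label{bifibrant}
Let $\M$ have initial and terminal objects and a model structure which gives an $n$-Ore structure. Then $\M^{cf}[\W^{-1}]\to\M[\W^{-1}]$ is essentially surjective and is $n$-connected on hom-spaces.
\end{cor}

\begin{proof}
Essential surjectivity follows from the factorization axiom. The Ore structure restricts to $\M^{cf}$. Indeed, the middle object in a factorization of a weak equivalence between bifibrant objects is bifibrant. Moreover, by Lemma \ref{refine}(1) any cover of a bifibrant diagram of dimension $\leq n$ can be refined to one with cofibrant values, and these values are then bifibrant. The argument for $\A$ is dual.

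For $x,y\in\M^{cf}$, the canonical cylinder diagrams give a square
\[
\begin{tikzcd}
\hom^\ell_{\M^{cf}}(x,y) \arrow[r] \arrow[d] & \hom^\ell_\M(x,y) \arrow[d]\\
\hom_{\M^{cf}[\W^{-1}]}(x,y) \arrow[r] & \hom_{\M[\W^{-1}]}(x,y).
\end{tikzcd}
\]
The vertical maps are $n$-connected by Theorem \ref{main}(3). The top map is $(n+1)$-connected by Lemma \ref{refine}(2), applied to the cofibrant objects of $\T(x)$. So the bottom map is $n$-connected by (C1).
\end{proof}

\section{Sharpness of the connectivity bound}\label{sec:sharp}

Throughout this section, spaces of homotopy classes are formed using the canonical diagrams, and are based at the zero map.

\begin{thm}\label{sharp}
Let $1\leq n<\infty$. There are an additive $n$-category $\N$, a model structure on it which gives an $n$-Ore structure, and bifibrant objects $x,y\in\N$ such that
\[ \pi_n\hom_{\N[\W^{-1}]}(x,y)=0, \]
while $\pi_n$ is nonzero for each of
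\[ \hom^\ell_\N(x,y),\quad\hom^r_\N(x,y),\quad\hom^{\ell r}_\N(x,y),\quad\hom_{\N^{cf}[\W^{-1}]}(x,y). \]
So none of the comparison maps in Theorem \ref{main} and Corollary \ref{bifibrant} is $(n+1)$-connected in general. For $n=1$, the category $\N$ is triangulated.
\end{thm}

\begin{proof}
Let $\kappa$ be a field and $R=\kappa[\varepsilon]/(\varepsilon^2)$. Let $\D$ be the stable $\infty$-category of bounded below chain complexes of finitely generated free $R$-modules, with the model structure of Lemma \ref{example}. Put $\N=h_n\D$. By Proposition \ref{sources}, $\D$ carries an $\infty$-Ore structure, and $\N$ carries a model structure which gives an $n$-Ore structure.

\emph{Step 1: the localizations.} Let $\tau\colon\D\to\D_{<0}$ be the reflection onto the complexes whose homology lies in negative degrees. It inverts exactly the maps in $\W$, and it induces a reflection $\N\to h_n(\D_{<0})$ with the same property. By \cite[Proposition 5.2.7.12]{HTT},
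\[ \D[\W^{-1}]\simeq\D_{<0}\qquad\text{and}\qquad\N[\W^{-1}]\simeq h_n(\D_{<0}). \]
In particular, $\pi_n$ vanishes on all hom-spaces of $\N[\W^{-1}]$.

\emph{Step 2: the objects.} Let
\[ y=(R\xrightarrow{\varepsilon}R),\qquad z=(R\xrightarrow{\varepsilon}R\xrightarrow{\varepsilon}R), \]
placed in degrees $0,-1$ and $1,0,-1$ respectively, and let $x=\Sigma^{-n}z$. Both $x$ and $y$ are bifibrant. Put $B=\hom_{\D[\W^{-1}]}(x,y)\simeq\hom_\D(x,\tau y)$. As $\tau y\simeq\Sigma^{-1}\kappa$, we have
\[ \pi_nB\cong[z,\Sigma^{-1}\kappa]\cong\operatorname{Hom}_R(H_{-1}z,\kappa)\cong\kappa. \]
A chain map $f\colon z\to y$ satisfies $f_0\varepsilon=0$ and $f_{-1}\varepsilon=\varepsilon f_0$. So $f_{-1}\in(\varepsilon)$, and $H_{-1}f=0$. Hence $\hom_\D(x,y)\to B$ is zero on $\pi_n$. It is a map of infinite loop spaces, so this holds at every basepoint.

\emph{Step 3: truncating the hom-spaces.} Let $I=\T_\D(x)^\op\times\A_\D(y)$, and consider
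\[
B\simeq\colim_I\hom_\D(x',y')\xrightarrow{\ \alpha\ }\colim_I\hom_\N(x',y')\xrightarrow{\ \beta\ }\hom^{\ell r}_\N(x,y),
\]
where the equivalence comes from Theorem \ref{main} for $\D$. We claim that $\alpha$ is injective on $\pi_n$.

For $(x',y')\in I$, choose a section of $x'\to x$ and a retraction of $y\to y'$. These factor the map $\hom_\D(x',y')\to B$ through $\hom_\D(x,y)$, so it vanishes on $\pi_n$ by Step 2. By Lemma \ref{truncate}, its composite to $\tau_{\leq n}B$ factors through $\hom_\N(x',y')$, and the space of such factorizations is contractible. The factorizations therefore assemble over $I$. So $B\to\tau_{\leq n}B$ factors through $\alpha$, which proves the claim.

\emph{Step 4: truncating the indexing $\infty$-categories.} We claim that $\beta$ is $(n+1)$-connected. The functor $\T_\D(x)\to\T_\N(x)$ is essentially surjective. Every object $j$ of its source is a projection $x\oplus v\to x$, because $x$ is cofibrant. For any object $i=(x'\to x)$, the map
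\[ \hom_{\T_\D(x)}(i,j)\to\hom_{\T_\N(x)}(i,j) \]
is thus identified with $\hom_\D(x',v)\to\hom_\N(x',v)$, and is $n$-connected. Take the colimit over $i\in\T_\D(x)^\op$. The source becomes a point, and the target becomes the groupoid completion of the comma $\infty$-category over $j$. The latter is therefore $n$-connected, so $\T_\D(x)\to\T_\N(x)$ is $(n+1)$-initial.

Every object of $\A_\D(y)$ is a split inclusion, so dually $\A_\D(y)\to\A_\N(y)$ is $(n+1)$-final. The claim follows from (C2), applied in each variable.

\emph{Step 5: conclusion.} By Steps 2--4, the nonzero group $\pi_nB$ injects into $\pi_n\hom^{\ell r}_\N(x,y)$. By Theorem \ref{main} we have $\hom^\ell_\D(x,y)\simeq B\simeq\hom^r_\D(x,y)$. So this injection factors through both $\pi_n\hom^\ell_\N(x,y)$ and $\pi_n\hom^r_\N(x,y)$, and these groups are nonzero too.

Finally, an acyclic fibration in $\N^{cf}$ splits, and its fiber is cofibrant with no negative homology. So it is a projection $u\oplus P\to u$ with $P$ free in degree $0$. The acyclic cofibrations are the inclusions $u\to u\oplus P$. These classes admit pullbacks and pushouts respectively, and are stable under them. By Proposition \ref{sources}(1) and its dual, $\N^{cf}$ carries an $\infty$-Ore structure. Hence
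\[ \hom_{\N^{cf}[\W^{-1}]}(x,y)\simeq\hom^r_{\N^{cf}}(x,y)=\hom^r_\N(x,y), \]
where the equality holds because all objects of $\A_\N(y)$ are bifibrant.
\end{proof}

Two lemmas were used above. The first is a stable $\infty$-categorical instance of the model structures of Beligiannis and Reiten \cite{BR}; see \cite{HZZZ} for their extension to extriangulated categories.

\begin{lem}\label{example}
The $\infty$-category $\D$ has a model structure in which
\begin{itemize}
\item $\W$ consists of the maps inducing isomorphisms on $H_i$ for all $i<0$,
\item $\bF$ consists of the maps which are surjective on $H_0$, and
\item $\bC$ consists of the maps whose cofiber is equivalent to a complex of free modules concentrated in degrees $\leq0$.
\end{itemize}
All objects are fibrant. The acyclic cofibrations are the inclusions $a\to a\oplus P$ with $P$ a finitely generated free module in degree $0$.
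\end{lem}

\begin{proof}
Since $R$ is local, each object $q$ has a minimal model, whose rank in degree $i$ is $\dim_\kappa H_i(q\otimes_R\kappa)$. So $\bC$ is defined by the vanishing of these groups for $i>0$, where $q$ is the cofiber. It follows that all three classes are closed under composition and retracts. Two-out-of-three is clear.

A map lies in $\W\cap\bF$ exactly when its fiber has no negative homology. If $a\to b$ lies in $\W\cap\bC$, its cofiber has no negative homology, so its minimal model is a free module $P$ in degree $0$. The boundary map $P\to\Sigma a$ is zero because $H_{-1}a\to H_{-1}b$ is injective. Thus $b\simeq a\oplus P$. Conversely, such inclusions lie in $\W\cap\bC$.

These inclusions lift against $\bF$ because $P$ is free. Consider next a lifting problem between a cofibration with cofiber $q$ and an acyclic fibration with fiber $v$. The obstruction lies in $[q,\Sigma v]$. This group vanishes, since $q$ is built from finitely many $\Sigma^iR$ with $i\leq0$, and $H_{i-1}v=0$ for such $i$.

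Any map $a\to b$ factors as $a\to a\oplus P\to b$ with $P\to H_0b$ surjective. For the other factorization, let $q$ be its cofiber and let $q'\subset q$ be the subcomplex in degrees $\leq0$. In $a\to b\times_qq'\to b$, the first map has cofiber $q'$. The second has fiber $\Sigma^{-1}(q/q')$, which has no negative homology.
\end{proof}

\begin{lem}\label{truncate}
Let $n\geq1$, let $U$ be a space, and let $B'$ be an $n$-truncated space. Then $\hom_\cS(\tau_{\leq n-1}U,B')\to\hom_\cS(U,B')$ is the inclusion of the components consisting of maps which vanish on $\pi_n$ at every basepoint.
\end{lem}

\begin{proof}
Let $\Phi$ be a fiber of $U\to\tau_{\leq n-1}U$, and choose a point in it. Then $\Phi$ is $(n-1)$-connected and $\pi_n\Phi\cong\pi_nU$. The evaluation map $\hom_\cS(\Phi,B')\to B'$ has discrete fibers $\operatorname{Hom}(\pi_n\Phi,\pi_nB')$. So its section by constant maps is the inclusion of the components of those maps which vanish on $\pi_n$. The map in the statement is the limit of these sections over $\tau_{\leq n-1}U$.
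\end{proof}

\end{document}
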